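\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\def\ov#1{\overline{#1}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Siegel's theorem in one-parameter families]{On Siegel's theorem and some related questions for one-parameter families of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an abelian variety over $\Q(T)$ with potentially good reduction at infinity. For all integer values of the parameter, we bound linear forms in logarithms of specialised sections with a linear, rather than polynomial, dependence on the height of the fibre. For such families of elliptic and hyperelliptic curves, it follows that integral points in the specialised Mordell--Weil group come from polynomial solutions once the parameter is large. We also obtain a uniform primitive divisor theorem for the corresponding elliptic divisibility sequences. For families with a purely additive fibre, we bound logarithmically the heights of parameters, of any degree, at which a section meets a fixed subvariety. Arbitrary reduction at infinity, and the boundedness of these heights, remain open.
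\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
We recall that by Siegel's theorem an elliptic curve
\begin{equation}\label{eq:E}
E:\ y^2=x^3+ax+b,\qquad a,b\in\Z,
\end{equation}
has finitely many integral points. The {\it Hall--Lang conjecture\/}~\cite{Lang1} predicts that their logarithmic heights are bounded linearly in the height of $E$.

A closely related problem concerns a non-torsion point $P\in E(\Q)$ and its {\it elliptic divisibility sequence\/} $(D_n)_{n\ge1}$, where $D_n\ge 1$ and $D_n^2$ is the denominator of $x(nP)$. A {\it primitive divisor\/} of $D_n$ is a prime dividing $D_n$ and no earlier term. Silverman~\cite{Sil2} has shown that one exists for all large $n$, and the threshold is expected to be uniform for minimal models.

Uniform thresholds are known for some special families, notably families of twists, see~\cite{EMW,InSi}. For general curves, Ingram~\cite{Ing} and Stange~\cite{Sta} bound all but one of the indices $n$ for which $nP$ is integral. The obstacle to going further is the shape of the known bounds for linear forms in elliptic and abelian logarithms~\cite{BoGa,Dav,Gau}. They involve a high power of the height of the variety, while only the first power can be afforded.

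Here we remove this obstacle for the integer fibres of any one-parameter family with potentially good reduction at infinity, in every dimension and rank, see Theorem~\ref{thm:logs}. This settles the uniformity problems above for specialised sections of such families, see Corollaries~\ref{cor:int} and~\ref{cor:zsig}. The proof plays a bound of Baker's type against an expansion at infinity, a device which goes back to the work of Thomas~\cite{Tho} on parametric Thue equations.

These two corollaries would also follow from Vojta's conjecture~\cite{Voj} for points of bounded degree. A proof of that conjecture has been announced in a recent preprint of OpenAI, see the account in~\cite{Eff}. We do not use it. Moreover, it gives an error term proportional to the height of the point, which is quadratic in the coefficients of the section. The error term in Theorem~\ref{thm:logs} is a power of their logarithm.

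We also consider parameters of unbounded degree. Amoroso, Masser and Zannier~\cite{AMZ} study a finitely generated group of sections of a torus over a curve. They bound the height of the parameters at which a section meets a fixed subvariety without lying in it. For related work on curves in a fixed abelian variety, see Barroero, Dill and K\"uhne~\cite{BDK}. For a non-isotrivial abelian scheme, the case of the zero section is Silverman's specialisation theorem~\cite{Sil1}. For general subvarieties the problem is open, and the arithmetic B\'ezout theorem gives only a bound quadratic in the coefficients of the section. We do not solve this problem. However, for families with a purely additive fibre we reduce the quadratic bound to a logarithmic one, by a variant of Runge's method, see Theorem~\ref{thm:height}.

\section{Main Results}

\subsection{Linear forms in logarithms in families}
We use $h$ for the absolute logarithmic Weil height, see~\cite{BoGu}. The notation $X\ll Y$ means that $X\le CY$ for a constant $C$ which depends only on the fixed data, and not on the parameter or the section.

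Given an abelian group $\Gamma$ with generators $\gamma_1,\ldots,\gamma_r$ and $\gamma\in\Gamma$, we denote by $\|\gamma\|$ the smallest integer $N\ge3$ such that
$$
\gamma=n_1\gamma_1+\ldots+n_r\gamma_r,\qquad |n_1|,\ldots,|n_r|\le N.
$$

Let $A$ be a principally polarised abelian variety of dimension $g$ over $\Q(T)$. It extends to an abelian scheme over an open subset $U$ of the affine line, with fibres $A_t$. The Riemann form of the polarisation gives a norm on the tangent space of $A_t(\C)$. For $P\in A_t(\C)$, let $\dist(P)$ be the smallest norm of a logarithm of $P$.

For a real $\nu\ge1$ we put
$$
L(t)=\log(3+|t|)\qquad\text{and}\qquad
\cT_\nu=\{t\in U(\Q):~h(t)\le L(t)^\nu\}.
$$
In particular, $\cT_1$ contains all integers in $U$.

\begin{theorem}\label{thm:logs}
Assume that $A$ has potentially good reduction at $T=\infty$. Let $\Gamma\subseteq A(\Q(T))$ be finitely generated and let $\nu\ge1$. Then there is a constant $\kappa$ such that for all $t\in\cT_\nu$ and $\gamma\in\Gamma$ with $\gamma(t)\ne0$ we have
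$$
-\log\dist(\gamma(t))\ll L(t)+(\log\|\gamma\|)^\kappa.
$$
\end{theorem}

\begin{remark}
The term $L(t)$ cannot be lowered. Indeed, if a nonzero section $\gamma$ vanishes in the good fibre at infinity, then $\dist(\gamma(t))$ decays as a power of $|t|$.
\end{remark}

\subsection{Integral points and primitive divisors}
Let $g\ge1$ and let
$$
F(x,T)=x^{2g+1}+a_1(T)x^{2g}+\ldots+a_{2g+1}(T)\in\Z[x,T],
$$
where not all $a_i$ are constant. We define
$$
\mu=\max_{i}\frac{\deg a_i}{i}\qquad\text{and}\qquad
F_\infty(X)=\lim_{T\to+\infty}T^{-(2g+1)\mu}F(T^\mu X,T).
$$
We say that $F$ is {\it separable at infinity\/} if $F_\infty$ has no multiple roots.

Let $\cX$ be the curve $y^2=F(x,T)$. We embed it in its Jacobian $J$ by sending the point at infinity to $0$, and we only consider $t$ for which $\cX_t$ is smooth.

\begin{theorem}\label{thm:x}
Let $F$ be separable at infinity and let $\Gamma\subseteq J(\Q(T))$ be finitely generated. There is a constant $\kappa$ with the following property. If $t\in\Z$, $\gamma\in\Gamma$ and $\gamma(t)$ is an affine point $(x,y)$ of $\cX_t$, then
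$$
\log\max\{1,|x|\}\ll L(t)+(\log\|\gamma\|)^\kappa.
$$
\end{theorem}

We say that an abelian variety over $\Q(T)$ has {\it no constant part\/} if its $\ov\Q(T)/\ov\Q$-trace is zero. Its group of sections is then finitely generated, by the Lang--N\'eron theorem.

\begin{cor}\label{cor:int}
Let $F$ be separable at infinity and assume that $J$ has no constant part. There are a constant $C$ and a finite set of solutions to $y^2=F(x,T)$ in $\Q[T]$ with the following property. For every $t\in\Z$ with $|t|\ge C$, each integral point of $\cX_t$ lying in the specialisation of $J(\Q(T))$ is the specialisation of one of these solutions.
\end{cor}

Suppose that $F=x^3+a(T)x+b(T)$. Then $F_\infty\ne X^3$, so $F$ is separable at infinity exactly when the $j$-invariant has no pole at $T=\infty$. This holds, for example, for the non-isotrivial curves
$$
y^2=x^3-x+T^2\qquad\text{and}\qquad y^2=x^3-T^2x+1.
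$$

\begin{cor}\label{cor:zsig}
Let $E:\ y^2=x^3+a(T)x+b(T)$, with $a,b\in\Z[T]$, be an elliptic curve with no constant part, whose $j$-invariant has no pole at $T=\infty$. Let $P\in E(\Q(T))$ be non-torsion. There is a constant $n_0$, depending only on $E$ and $P$, with the following property. For every $t\in\Z$ such that $E_t$ is smooth and $P(t)$ is non-torsion, each term $D_n$, $n\ge n_0$, of the elliptic divisibility sequence of $P(t)$ has a primitive divisor. In particular, $nP(t)$ is not integral for $n\ge n_0$.
\end{cor}

\subsection{Parameters of arbitrary degree}
Now let $U$ be any smooth irreducible curve over $\ov\Q$. We write $h$ for a Weil height attached to an ample divisor on its smooth completion.

\begin{theorem}\label{thm:height}
Let $G$ be a smooth separated commutative group scheme of finite type over $U$, and let $V\subseteq G$ be closed. Let $\Gamma\subseteq G(U)$ be a finitely generated group whose image in some fibre $G_b$ is finite. Then for all $\gamma\in\Gamma$ with $\gamma(U)\not\subseteq V$ and all $t\in U(\ov\Q)$ with $\gamma(t)\in V$ we have
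\begin{equation}\label{eq:height}
h(t)\ll\log\|\gamma\|.
\end{equation}
\end{theorem}

\begin{remark}
The implied constant does not depend on the degree of $t$. In this generality~\eqref{eq:height} is best possible. Indeed, take the additive group over the affine line, $\gamma=nT$ and $V=\{x=1\}$. Then $t=1/n$.
\end{remark}

We recall that an abelian scheme has {\it purely additive reduction\/} at a point of the completion of $U$ if the identity component of the fibre of its N\'eron model there is unipotent. In this case no condition on $\Gamma$ is needed.

\begin{cor}\label{cor:add}
Let $A$ be an abelian scheme over $U$ with purely additive reduction at some point. Then the conclusion of Theorem~\ref{thm:height} holds for every finitely generated $\Gamma\subseteq A(U)$ and every closed $V\subseteq A$.
\end{cor}

\begin{cor}\label{cor:hyp}
Let $f\in\ov\Q[x]$ be monic of degree $d\ge3$, and let $A$ be the Jacobian of the family $y^2=f(x)+T$ over its smooth locus $U$. Then the conclusion of Theorem~\ref{thm:height} holds for every finitely generated $\Gamma\subseteq A(U)$ and every closed $V\subseteq A$.
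\end{cor}

For instance, in Corollary~\ref{cor:hyp} one can take for $V$ the curve itself or a theta divisor.

\section{Preliminaries}

\subsection{Linear forms in abelian logarithms}
We use $h_{\mathrm F}$ for the stable Faltings height and $\widehat h$ for the N\'eron--Tate height attached to the polarisation.

We need only a crude form of the known bounds. For $g=1$ it follows from a result of David~\cite{Dav}. In general it follows from the bound of Bosser and Gaudron~\cite{BoGa}, which builds on~\cite{Gau}, for the distance from a logarithm to an algebraic subspace. One applies that bound to $B^k$ and the subspace $n_1z_1+\ldots+n_kz_k=0$.

\begin{lemma}\label{lem:lf}
For any $g,k\ge1$ there is $\kappa_0=\kappa_0(g,k)\ge1$ with the following property. Let $B$ be a principally polarised abelian variety of dimension $g$ over $\Q$. Let $u_1,\ldots,u_k$ be logarithms of $P_1,\ldots,P_k\in B(\Q)$, and let $n_1,\ldots,n_k\in\Z$. Assume that
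$$
H\ge\max_i\{2,h_{\mathrm F}(B),\widehat h(P_i),\|u_i\|\}
\qquad\text{and}\qquad N\ge\max_i\{3,|n_i|\},
$$
where the norm is given by the Riemann form. If $\Lambda=n_1u_1+\ldots+n_ku_k$ is nonzero, then
$$
-\log\|\Lambda\|\le(H\log N)^{\kappa_0}.
$$
\end{lemma}

We note that periods are allowed among the $u_i$.

\subsection{Heights in families}

\begin{lemma}\label{lem:fam}
Let $A$ be a principally polarised abelian scheme over an open subset $U$ of the affine line over $\Q$.
\begin{enumerate}
\item[(i)] For $t\in U(\ov\Q)$ we have $h_{\mathrm F}(A_t)\ll1+h(t)$.
\item[(ii)] Let $Y$ be a locally closed subvariety of an affine space and let $\varphi:Y\to A$ be a morphism. Then $\widehat h(\varphi(P))\ll1+h(P)$ for $P\in Y(\ov\Q)$.
\item[(iii)] Assume that $A$ has no constant part. Then
$$
\|\gamma\|^2h(t)\ll\widehat h(\gamma(t))
$$
for all non-torsion $\gamma\in A(U)$ and all $t\in U(\ov\Q)$ of sufficiently large height.
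\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) follows from the comparison of $h_{\mathrm F}$ with a Weil height on the moduli space~\cite{Fal}.

By~\cite[Theorem~A]{Sil1}, on $A_t$ the function $\widehat h$ differs from a Weil height on $A$ by $O(1+h(t))$. Since a morphism increases Weil heights at most linearly, we obtain~(ii).

By~\cite[Theorem~B]{Sil1}, as $h(t)\to\infty$ the quadratic forms $\gamma\mapsto\widehat h(\gamma(t))/h(t)$ converge to the N\'eron--Tate height of the generic fibre. This form is positive definite on $A(U)\otimes\mathbb R$, see~\cite[Chapter~6]{Lang2}, which gives~(iii).
\end{proof}

\subsection{Terms without primitive divisors}
The following argument is due to Silverman~\cite{Sil2}. We include it because our models need not be minimal.

\begin{lemma}\label{lem:eds}
Let $(D_n)_{n\ge1}$ be the elliptic divisibility sequence of a non-torsion point $P$ on~\eqref{eq:E}. If $n>1$ and $D_n$ has no primitive divisor, then
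$$
\log D_n\le\log n+\sum_{\ell\mid n}\log D_{n/\ell},
$$
where $\ell$ runs through primes.
\end{lemma}

\begin{proof}
Let $p\mid D_n$ be prime. We have $p\mid D_m$ exactly when $mP$ lies in the formal group of the model~\eqref{eq:E} over $\Z_p$. These $m$ are therefore the multiples of some $m_0$, and $m_0<n$ by assumption. Hence $p\mid D_{n/\ell}$ for some prime $\ell\mid n$.

For such $m$, the parameter $z=-x/y$ of $mP$ has valuation $v_p(D_m)$. We claim that $v_p([\ell]z)=v_p(z)+v_p(\ell)$. This is clear for $\ell\ne p$. For $\ell=p\ge3$ it follows from~\cite[Corollary~IV.4.4]{Sil3}. For $\ell=p=2$ it follows from the expansion $[2]z=2z+O(z^5)$, which has integer coefficients.

Thus $v_p(D_n)=v_p(\ell D_{n/\ell})$, and $D_n$ divides $\prod_{\ell\mid n}\ell D_{n/\ell}$.
\end{proof}

\subsection{Power series over number fields}
Let $K$ be a number field. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual or a $p$-adic absolute value on $\Q$. We put $d_v=[K_v:\Q_v]/[K:\Q]$. We also put $\varepsilon_v=2$ if $v$ is archimedean and $\varepsilon_v=1$ otherwise.

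We need the following form of Eisenstein's theorem.

\begin{lemma}\label{lem:eis}
Let $f$ be a function which is regular at a smooth $K$-rational point of a variety over $K$. Expand $f$ in a system of local parameters at this point. There are numbers $R_v\ge1$, equal to $1$ for almost all $v$, such that the coefficient $c$ of any monomial of total degree $j$ satisfies $|c|_v\le R_v^{j+1}$.
\end{lemma}

\begin{proof}
Locally, the variety is given over the space of parameters by polynomial equations with invertible Jacobian matrix. The expansion is thus produced by the implicit function theorem. It converges near the origin at every place. Its coefficients are $v$-integral whenever the data are $v$-integral and the Jacobian determinant and the denominator of $f$ are $v$-units at the point.
\end{proof}

The next estimate is the usual step in Runge's method.

\begin{lemma}\label{lem:root}
Let $\psi=\sum_{j\ge k}c_js^j\in K[[s]]$ with $c_k\ne0$. Assume that $|c_j|_v\rho^j\le M$ for all $j$, and put
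$$
\vartheta=\frac{|c_k|_v\rho^{k+1}}{\varepsilon_vM}.
$$
Then $\vartheta\le\rho/\varepsilon_v$, and $\psi$ has no zero $s_0$ with $0<|s_0|_v<\vartheta$.
\end{lemma}

\begin{proof}
The first claim is the assumption with $j=k$. For $0<|s_0|_v<\vartheta$ we then have
$$
\Bigl|\sum_{j>k}c_js_0^j\Bigr|_v\le\varepsilon_vM\left(|s_0|_v/\rho\right)^{k+1}<|c_ks_0^k|_v,
$$
which gives the second claim.
\end{proof}

\section{Proofs of Results on Integer Parameters}

\subsection{Proof of Theorem~\ref{thm:logs}}
Let $\Gamma$ have generators $\gamma_1,\ldots,\gamma_r$. We put
$$
k=r+2g,\qquad\kappa_0=\kappa_0(g,k),\qquad N=\|\gamma\|,\qquad L=L(t),
$$
and we prove the result with $\kappa=\kappa_0(1+2\nu\kappa_0)$.

For a fixed $t$, we apply Lemma~\ref{lem:lf} to logarithms of the $\gamma_i(t)$ and a basis of periods. This gives $-\log\dist(\gamma(t))\ll(\log N)^{\kappa_0}$. Every bounded subset of $\cT_\nu$ is finite, so we may assume that $|t|$ is large. Replacing $T$ with $-T$ if necessary, we may also assume that $t>0$.

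Every finite extension of $\ov\Q((1/T))$ is generated by a root of $T$, and good reduction can be checked after an unramified extension. Hence for some $e\ge1$ the pull-back of $A$ under $T=s^{-e}$ extends to a principally polarised abelian scheme $\cA$, defined over $\Q$, on a neighbourhood of $s=0$. The elements of $\Gamma$ extend to sections of $\cA$. The fibre at $s_t=t^{-1/e}$ is isomorphic over $\C$ to $A_t$.

We fix a basis of the Lie algebra of $\cA$ near $s=0$, defined over $\Q$. This identifies the tangent spaces with $\C^g$. On a neighbourhood of a small disc $|s|\le2\rho$ we choose holomorphic logarithms $u_1,\ldots,u_r$ of $\gamma_1,\ldots,\gamma_r$ and a holomorphic basis of periods $u_{r+1},\ldots,u_k$. By compactness, on this disc the Riemann norms are uniformly comparable with the standard norm $|\cdot|$. Also, the real coordinates of $u_1,\ldots,u_r$ in the basis of periods are bounded.

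We may assume that $s_t\le\rho$. A shortest logarithm of $\gamma(t)$ is then the value at $s_t$ of a function
$$
\Lambda(s)=\sum_{i=1}^kn_iu_i(s),\qquad n_i\in\Z,\quad|n_i|\ll N,
$$
which is a logarithm of the section $\gamma$. Since $\gamma(t)\ne0$, we have $\Lambda(s_t)\ne0$. We need a lower bound for $|\Lambda(s_t)|$.

We first assume that $\log N\ge L^{1/(2\kappa_0)}$. By Lemma~\ref{lem:fam}~(i) and~(ii), we can apply Lemma~\ref{lem:lf} to $A_t$ with $H\ll1+h(t)\ll L^\nu$. We derive
$$
-\log|\Lambda(s_t)|\ll(L^\nu\log N)^{\kappa_0}\le(\log N)^\kappa,
$$
as required.

We now assume that
\begin{equation}\label{eq:small}
\log N<L^{1/(2\kappa_0)}\le L^{1/2}.
\end{equation}
Since $t$ is large, this implies
\begin{equation}\label{eq:Ns}
Ns_t\le t^{-1/(2e)}.
\end{equation}

Suppose that $\Lambda(0)\ne0$. We apply Lemma~\ref{lem:lf} to the fixed abelian variety $\cA_0$ and the fixed logarithms $u_i(0)$. Together with~\eqref{eq:small} this gives
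$$
|\Lambda(0)|\ge\exp(-C_1L^{1/2})
$$
for some constant $C_1$. On the other hand, $|\Lambda(s_t)-\Lambda(0)|\ll Ns_t$. By~\eqref{eq:Ns} we obtain $|\Lambda(s_t)|\ge|\Lambda(0)|/2$ for large $t$. Hence $-\log|\Lambda(s_t)|\ll L^{1/2}$.

Finally, suppose that $\Lambda(0)=0$. Then $\gamma$ lies in the kernel $\Gamma_0$ of the specialisation of $\Gamma$ at $s=0$. Each element of $\Gamma_0$ has a unique holomorphic logarithm vanishing at $s=0$. It is given by the formal logarithm of $\cA$, so its Taylor coefficients are rational. These logarithms form a finitely generated subgroup of $\Q[[s]]^g$, which contains $\Lambda$.

The nonzero elements of a finite-dimensional space of power series have bounded order of vanishing. Thus the order $j$ of $\Lambda$ is at most some $j_0$ which does not depend on $\gamma$. Furthermore, in our finitely generated group the coefficients of order at most $j_0$ have a common denominator. Hence the leading coefficient $c_j$ of $\Lambda$ satisfies $|c_j|\ge C_2$ for some constant $C_2>0$.

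We have $|\Lambda(s)|\ll N$ for $|s|\le2\rho$, so Cauchy's estimate gives
$$
|\Lambda(s_t)-c_js_t^j|\ll Ns_t^{j+1}.
$$
By~\eqref{eq:Ns} we obtain $|\Lambda(s_t)|\ge C_2s_t^{j_0}/2$ for large $t$. Hence $-\log|\Lambda(s_t)|\ll L$, which concludes the proof.

\subsection{Proof of Theorem~\ref{thm:x}}
Replacing $T$ with $-T$ multiplies the roots of $F_\infty$ by a root of unity. We may thus assume that $t\ge0$.

We choose positive integers $e$ and $m$ with $e\mu=2m$ and substitute
$$
T=s^{-e},\qquad x=s^{-2m}X,\qquad y=s^{-(2g+1)m}Y.
$$
The curve becomes $Y^2=F^*(X,s)$, where $F^*\in\Z[X,s]$ is monic in $X$ and $F^*(X,0)=F_\infty(X)$. This family is smooth near $s=0$, so $J$ has potentially good reduction at infinity.

Let $t$ be large and $s=t^{-1/e}$. The roots of $F^*(X,s)$ are bounded uniformly in $t$. For a point with $|X|$ large, we integrate the forms $X^{i-1}dX/Y$, $i=1,\ldots,g$, along the ray from $X$ to infinity. Each integral is $O(|X|^{-1/2})$. Since $X=t^{-\mu}x$, we see that either $|x|\ll t^\mu$ or
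$$
\dist(\gamma(t))\ll t^{\mu/2}|x|^{-1/2}.
$$
For each of the finitely many remaining $t$, the same computation on $\cX_t$ gives $\dist(\gamma(t))\ll|x|^{-1/2}$ for large $|x|$.

An affine point of $\cX_t$ is nonzero in $J_t$. The result now follows from Theorem~\ref{thm:logs} with $\nu=1$.

\subsection{Proof of Corollary~\ref{cor:int}}
We take $\Gamma=J(\Q(T))$. Let $|t|$ be large and let $\gamma(t)=(x,y)\in\Z^2$. Then $h(x)=\log\max\{1,|x|\}$ and $h(y)\ll h(x)+L(t)$. By Lemma~\ref{lem:fam}~(ii) and Theorem~\ref{thm:x},
$$
\widehat h(\gamma(t))\ll L(t)+(\log\|\gamma\|)^\kappa.
$$
If $\gamma$ is non-torsion, then Lemma~\ref{lem:fam}~(iii) gives
$$
\|\gamma\|^2L(t)\ll L(t)+(\log\|\gamma\|)^\kappa,
$$
and so $\|\gamma\|\ll1$. Thus in all cases $\gamma$ lies in a finite set which does not depend on $t$.

If such a $\gamma$ is not an affine point of $\cX$, then $\gamma(t)$ is an affine point of $\cX_t$ for only finitely many $t$. Otherwise $\gamma=(\xi,\eta)$ with $\xi,\eta\in\Q(T)$. A rational function which takes integer values at infinitely many integers is a polynomial. Hence, after discarding finitely many $t$, we have $\xi\in\Q[T]$. Then also $\eta\in\Q[T]$, which concludes the proof.

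\subsection{Proof of Corollary~\ref{cor:zsig}}
We write $L=L(t)$ and $H=\widehat h(P(t))$. For large $|t|$, Lemma~\ref{lem:fam}~(iii) gives $L\ll H$. The same holds for the finitely many other admissible $t$, since $H>0$.

On $E_t$ we have $\widehat h(Q)=\frac12h(x(Q))+O(L)$ by~\cite[Theorem~A]{Sil1}. We also have
$$
h(x(nP(t)))=2\log D_n+\log\max\{1,|x(nP(t))|\}.
$$
Therefore Theorem~\ref{thm:x}, applied with $\Gamma=\Z P$, yields
$$
n^2H-C_3\left(L+(\log3n)^\kappa\right)\le\log D_n\le n^2H+C_3L
$$
for all $n\ge1$, with a constant $C_3$.

Assume that $n>1$ and $D_n$ has no primitive divisor. The sum of $\ell^{-2}$ over all primes is less than $1/2$, and $n$ has $O(\log n)$ prime divisors. Hence Lemma~\ref{lem:eds} gives
$$
n^2H\ll L\log3n+(\log3n)^\kappa.
$$
Since $1\le L\ll H$, this bounds $n$ independently of $t$.

\section{Proofs of Results on Parameters of Arbitrary Degree}

\subsection{Proof of Theorem~\ref{thm:height}}
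The kernel of the specialisation at $b$ has finite index in $\Gamma$. We treat its cosets separately and translate $V$ by their representatives. This changes $\|\gamma\|$ by at most a bounded factor. We may thus assume that $\gamma(b)=0$ for all $\gamma\in\Gamma$. We may also assume that the generating set $\gamma_1,\ldots,\gamma_r$ is closed under negation. We put $N=\|\gamma\|$, so that $\gamma$ is a sum of at most $rN$ generators.

By the Riemann--Roch theorem, there is a non-constant function $z$ on the completion of $U$ whose only zero is $b$. Let $e$ be the order of this zero, which is also the degree of $z$. We have $h(t)\ll1+h(z(t))$. We ignore the finitely many $t$ with $z(t)\in\{0,\infty\}$.

The function $s=z^{1/e}$ is a local parameter on an \'etale neighbourhood of $b$. Let $W\subseteq G$ be an affine open neighbourhood of the origin of $G_b$. We choose functions $x=(x_1,\ldots,x_g)$ vanishing on the zero section such that $(s,x)$ is a system of local parameters at this origin. Let $\cF$ be a finite set consisting of generators of the coordinate ring of $W$ and generators of the ideal of $V\cap W$. We fix a number field $K$ over which all these data are defined and which contains the $e$th roots of unity.

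In these coordinates the group law is a vector of power series
$$
\Phi(s,X,Y)=X+Y+(\text{terms divisible by some }X_iY_j).
$$
Each $\gamma\in\Gamma$ is given by $\varphi_\gamma=x\circ\gamma\in sK[[s]]^g$, and
\begin{equation}\label{eq:law}
\varphi_{\gamma+\gamma_i}=\Phi(s,\varphi_\gamma,\varphi_{\gamma_i}).
\end{equation}
For $f\in\cF$, the rational function $f\circ\gamma$ on $U$ has the expansion $f(s,\varphi_\gamma(s))$.

{\it The order of vanishing.\/}
Over the $\Q$-algebra $K[[s]]$, the commutative formal group law $\Phi$ has a logarithm and an exponential, see~\cite{Haz}. Hence for $\gamma=\sum_in_i\gamma_i$ we have
$$
\varphi_\gamma=\exp_\Phi\Bigl(\sum_{i=1}^rn_i\log_\Phi\varphi_{\gamma_i}\Bigr).
$$
All $\log_\Phi\varphi_{\gamma_i}$ are divisible by $s$. Therefore
$$
f\circ\gamma=\sum_{j\ge0}c_{f,j}(n_1,\ldots,n_r)s^j,
$$
where the $c_{f,j}$ are polynomials over $K$. By Hilbert's basis theorem there is $k_0$ such that, for each $f\in\cF$, the ideal generated by all $c_{f,j}$ is generated by those with $j\le k_0$. Consequently, either $f\circ\gamma=0$ or its order of vanishing is at most $k_0$.

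{\it The size of the coefficients.\/}
We claim that for each place $v$ there are $\rho_v\le1\le M_v$ such that
\begin{equation}\label{eq:coef}
|c_{f,j}(n_1,\ldots,n_r)|_v\,\rho_v^j\le M_v,\qquad f\in\cF,\ j\ge0,
\end{equation}
and
\begin{equation}\label{eq:sums}
\sum_vd_v\log M_v\ll1,\qquad\sum_vd_v\log(1/\rho_v)\ll\log N.
\end{equation}
Let $R_v$ be as in Lemma~\ref{lem:eis}, simultaneously for $\Phi$, all $\varphi_{\gamma_i}$ and all $f\in\cF$.

If $v$ is non-archimedean, we put $\rho_v=R_v^{-5}$ and use the norm $\sup_j|a_j|_v\rho_v^j$ on series $\sum_ja_js^j$. Each $\varphi_{\gamma_i}$ has norm at most $R_v^{-3}$. On arguments of norm at most $R_v^{-3}$, a term of $\Phi$ of degree $j\ge2$ has norm at most
$$
R_v^{j+1-3j}\le R_v^{-3}.
$$
By~\eqref{eq:law} and induction, every $\varphi_\gamma$ has norm at most $R_v^{-3}$. Hence~\eqref{eq:coef} holds with $M_v=R_v$.

If $v$ is archimedean, we use the submultiplicative norm $\|\cdot\|_\rho$ given by $\sum_j|a_j|_v\rho^j$. All our series converge near the origin, and every term of $\Phi(s,X,Y)-X$ is divisible by some $Y_j$. Hence there are constants $\delta\le1\le M_v$ such that for $\rho,\|X\|_\rho,\|Y\|_\rho\le\delta$ we have
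$$
\|\varphi_{\gamma_i}\|_\rho\le M_v\rho,\qquad\|f(s,X)\|_\rho\le M_v,
$$
and
$$
\|\Phi(s,X,Y)-X\|_\rho\le M_v\|Y\|_\rho.
$$
We put $\rho_v=\delta/(rNM_v^2)$. By~\eqref{eq:law}, adding a generator increases the norm by at most $M_v^2\rho_v$. Thus the norm stays at most $\delta$ during $rN$ additions, and~\eqref{eq:coef} follows.

Since $R_v=1$ for almost all $v$, we also obtain~\eqref{eq:sums}.

{\it The height of $t$.\/}
Since $\gamma(U)\not\subseteq V$, some $f_0\in\cF$ in the ideal of $V\cap W$ gives a nonzero function $\psi=f_0\circ\gamma$. Let $cs^k$ be the leading term of $\psi$, so that $k\le k_0$. We put
$$
\vartheta_v=\frac{|c|_v\rho_v^{k+1}}{\varepsilon_vM_v}.
$$
By Lemma~\ref{lem:root} we have $\vartheta_v\le\rho_v\le1$. We claim that
\begin{equation}\label{eq:far}
|z(t)|_v\ge\vartheta_v^e
\end{equation}
for every $v$ and every extension of $|\cdot|_v$ to $\ov\Q$.

Suppose that~\eqref{eq:far} fails. The extension $K(U)/K(z)$ has degree $e$ and is totally ramified over $z=0$. So for $f\in\cF$, the characteristic polynomial of $f\circ\gamma$ over $K(z)$ is
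$$
\prod_{\zeta^e=1}\bigl(Z-(f\circ\gamma)(\zeta s)\bigr).
$$
By~\eqref{eq:coef}, its coefficients are rational functions of $z$ whose Taylor series converge for $|z|_v<\rho_v^e$. Hence they have no pole at $z(t)$, and their values there are given by these series.

It follows that each $f\circ\gamma$ is integral over the local ring at $z(t)$, and is therefore regular at $t$. Thus $\gamma$, viewed as a rational map to $W$, is defined at $t$. Since $G$ is separated, we conclude that $\gamma(t)\in W$.

Now $\gamma(t)\in V$ gives $\psi(t)=0$. Hence the constant term of the characteristic polynomial of $\psi$ vanishes at $z(t)$. This means that the series $\psi$ vanishes at some $s_0$ with $s_0^e=z(t)$. As $0<|s_0|_v<\vartheta_v$, this contradicts Lemma~\ref{lem:root} and proves~\eqref{eq:far}.

Finally, by~\eqref{eq:far} and the product formula for $c$,
\begin{align*}
h(z(t))=h(1/z(t))&\le-e\sum_vd_v\log\vartheta_v\\
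&=e\sum_vd_v\bigl(\log(\varepsilon_vM_v)+(k+1)\log(1/\rho_v)\bigr).
\end{align*}
Since $k\le k_0$, the result follows from~\eqref{eq:sums}.

\subsection{Proof of Corollary~\ref{cor:add}}
Let $b$ be the point of purely additive reduction. We take a finite cover of the completion of $U$ over which $A$ has semistable reduction, and a point $b'$ above $b$. Let $G$ be the N\'eron model over this cover, see~\cite{BLR}.

The N\'eron mapping property gives a homomorphism to $G$ from the pull-back of the N\'eron model of $A$. On the identity components of the fibres at $b'$, it maps a unipotent group to a semiabelian variety, and is therefore trivial. The group of components is finite, so the image of $\Gamma$ in $G_{b'}$ is finite. It remains to apply Theorem~\ref{thm:height} to $G$ and the closure of the pull-back of $V$.

\subsection{Proof of Corollary~\ref{cor:hyp}}
We substitute
$$
T=s^{-2d},\qquad x=s^{-2}X,\qquad y=s^{-d}Y.
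$$
The resulting family is smooth at $s=0$, with fibre $Y^2=X^d+1$. Let $G$ be its Jacobian over its smooth locus.

Let $\zeta$ be a primitive $2d$th root of unity. The covering transformation $s\mapsto\zeta s$ acts on the fibre at $s=0$ by
$$
\theta:\ (X,Y)\mapsto(\zeta^2X,-Y).
$$
The elements of $\Gamma$ are defined over $\ov\Q(T)$, so their values at $s=0$ are fixed by $\theta$.

On the basis of holomorphic forms $X^{i-1}dX/Y$, $1\le i<d/2$, the map $\theta$ has eigenvalues $-\zeta^{2i}\ne1$. Hence $\theta-1$ is an isogeny of $G_0$, and $\theta$ has finitely many fixed points on $G_0$. Theorem~\ref{thm:height} now applies with $b=0$.

\section{Comments and Further Questions}

Our results on integer parameters do not cover elliptic curves whose $j$-invariant has a pole at infinity. In that case Tate's uniformisation replaces the fixed linear form $\Lambda(0)$ in the proof of Theorem~\ref{thm:logs} by a form
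$$
n_0\log t+n_1\log c_1+\ldots+n_r\log c_r
$$
with fixed algebraic $c_i$. We would need it to be either zero or much larger than $1/t$. Because it involves $\log t$ itself, the known lower bounds do not give this.

\begin{question}
Does Theorem~\ref{thm:logs} hold for integer $t$ without any assumption on the reduction at infinity?
\end{question}

We also note that Corollary~\ref{cor:int} concerns only points in the specialised group. It says nothing about the additional points which may appear when this group is smaller than $J_t(\Q)$.

Finally, the example which shows that~\eqref{eq:height} is sharp relies on the additive group. For abelian schemes one expects the full analogue of the theorem of Amoroso, Masser and Zannier~\cite{AMZ}.

\begin{question}
In Corollary~\ref{cor:add}, can $\log\|\gamma\|$ be replaced with a constant? Is the same true for every abelian scheme over a curve?
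\end{question}

In our proof, the factor $\log\|\gamma\|$ comes only from the archimedean radii in~\eqref{eq:sums}. To remove it, one has to limit the proportion of conjugates of $t$ which lie very close to $b$.

\end{document}
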